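# Constant-quality flow sparsifiers of quadratic size: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuzhoy (2012) proved that a network with edge capacities at least 1 and total terminal capacity $C$ has a flow sparsifier of quality $68+\varepsilon$ and size $C^{O(\log\log C)}$, computable in time $n^{O(\log C)}2^C$. We give a short, elementary proof of a stronger statement: quality 46, at most $C^2$ Steiner vertices, and deterministic polynomial time. The proof splits clusters while decreasing the sum of the squares of their boundaries. Its only external tool is linear programming.

## 1. Introduction

Let $G=(V,E)$ be an undirected $n$-vertex multigraph with rational capacities $c_e\ge1$ and terminal set $T\subseteq V$. Let $C$ be the total capacity of the edges incident with $T$. We assume that every component contains a terminal. Other components carry no flow and can be deleted, or contracted into one extra isolated vertex.

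For demands $D$ between pairs of terminals, let $\eta(G,D)$ be the minimum congestion of a fractional routing of $D$. A graph $H$ with $T\subseteq V(H)$ is a *flow sparsifier of quality $q$* if
$$\eta(H,D)\le\eta(G,D)\le q\,\eta(H,D)\qquad\text{for all }D.$$
It is a *cut sparsifier of quality $q$* if, for every bipartition of $T$, the minimum separating cut in $H$ is between $1$ and $q$ times that in $G$. The vertices of $V(H)\setminus T$ are *Steiner vertices*. We call $H$ *restricted* if it is obtained from $G$ by contracting each part of a partition of $V\setminus T$.

### Previous results

Vertex sparsifiers were introduced by Moitra [M] and by Leighton and Moitra [LM]. They obtained quality $O(\log|T|/\log\log|T|)$ without Steiner vertices.

Chuzhoy's main theorem [C, Theorem 2] concerns unit capacities and $k$ terminals of degree one. It gives a restricted flow sparsifier of quality 68 and size $k^{O(\log\log k)}$ in time $n^{O(\log k)}2^k$. For general capacities she deduces quality $68+\varepsilon$, with $C$ in place of $k$ [C, Corollary 1]. Her proof combines two well-linked decompositions, the flow–cut gap, a sparsest-cut approximation, two kinds of routing witness, and a recursive contraction procedure.

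I know of no later simplification or improvement of this theorem. It is still the bound quoted in 2026 by Chen, Tan and Yang [CTY], who prove lower bounds in terms of $|T|$.

For cuts, Chuzhoy obtained quality $3+\varepsilon$ and size $O(C^3)$ in time $2^C\operatorname{poly}(n)$ [C, Theorem 1]. Kratsch and Wahlström [KW] used matroids to obtain exact cut sparsifiers of size $O(C^3)$ for unit capacities, in randomized polynomial time.

### What is new

**Theorem 1.** *$G$ has a restricted flow sparsifier of quality $46$ with at most $C^2$ Steiner vertices. It can be computed in deterministic polynomial time.*

With unit capacities and $k$ terminals of degree one, $C\le k$. So Theorem 1 implies both Chuzhoy's main theorem and its corollary, and improves the quality, the size and the running time.

Sections 2–4 contain the whole proof. The key is Lemma 3. Low-diameter decompositions lose a logarithmic factor when the cluster boundaries are summed, but only a constant factor when they are measured in the $\ell_2$ norm.

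Section 5 gives two by-products. The first strengthens Chuzhoy's cut theorem. The second reduces $C^2$ to $C^{1+\varepsilon}$, still with constant quality.

### Borrowed ideas

Splitting into well-connected clusters and contracting them is Chuzhoy's framework. The dual, metric view of sparsifiers is from [M, LM, AGK]. Region growing and the case distinction on a heavy ball are due to Leighton and Rao [LR]. Choosing maximal radii and then a Vitali subfamily is classical in analysis, as in Cartan's lemma and Gustin's boxing inequality [G]. The uncrossing step was used by Svitkina and Tardos [ST], and for $\ell_p$ objectives by Chandrasekaran and Wang [CW]. We prove these steps in the forms we need.

## 2. Which sets can be contracted

Metrics may put distinct points at distance zero. For a capacitated graph $F$ and a metric $d$ on its vertices, write
$$\operatorname{len}_F(d)=\sum_{xy\in E(F)}c_{xy}\,d(x,y).$$
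We use LP duality for multicommodity flow in its standard form [I, OK]. For every $\lambda\ge0$,
$$\eta(F,D)\le\lambda\iff \sum_{\{s,t\}}D(s,t)\,d(s,t)\le\lambda\operatorname{len}_F(d)\quad\text{for every metric $d$ on }V(F).\tag{1}$$

Let $c(X,Y)$ be the total capacity between disjoint sets $X$ and $Y$. For $S\subseteq V$, let $\delta(S)=c(S,V\setminus S)$. Give each $u\in S$ the weight $w_S(u)=c(\{u\},V\setminus S)$, so that the total weight of $S$ is $\delta(S)$.

**Definition.** Given a metric $d$ on $S$, a vertex $v\in S$ is a *$q$-center* if
$$\sum_{u\in S}w_S(u)\,d(u,v)\le q\operatorname{len}_{G[S]}(d).$$
The set $S$ is *$q$-good* if it has a $q$-center for every metric on $S$.

**Lemma 2.** *Let $q\ge1$. Contracting the parts of a partition of $V\setminus T$ into $q$-good sets gives a flow sparsifier $H$ of quality $q$.*

*Proof.* Every routing in $G$ induces one in $H$, so $\eta(H,D)\le\eta(G,D)$. For the other inequality we may assume that $\eta(H,D)$ is finite.

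Let $d$ be a metric on $V$, and choose a $q$-center $v_S$ in each part $S$. Regard each terminal as a singleton part, which is its own center. Then $d'(S,S')=d(v_S,v_{S'})$ is a metric on $V(H)$ that agrees with $d$ on $T$. An edge $xy$ with $x\in S$ and $y\in S'\ne S$ satisfies
$$d'(S,S')\le d(v_S,x)+d(x,y)+d(y,v_{S'}).$$
Multiplying by $c_{xy}$ and summing gives
$$\operatorname{len}_H(d')\le\sum_{xy\text{ between parts}}c_{xy}\,d(x,y)+\sum_S\sum_{u\in S}w_S(u)\,d(u,v_S)\le q\operatorname{len}_G(d).\tag{2}$$
By (1) for $H$, we get $\sum D(s,t)\,d(s,t)\le q\,\eta(H,D)\operatorname{len}_G(d)$. Since $d$ was arbitrary, (1) for $G$ gives $\eta(G,D)\le q\,\eta(H,D)$. ∎

## 3. A low-diameter decomposition in the $\ell_2$ norm

Fix $S\subseteq V$ and a metric $d$ on $S$. For $X\subseteq S$, let $\partial(X)=c(X,S\setminus X)$. Define
$$B(v,\rho)=\{u\in S:d(u,v)\le\rho\},\qquad \operatorname{vol}(v,r)=\int_0^r\partial(B(v,\rho))\,d\rho .$$
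An edge $xy$ is cut by $B(v,\rho)$ only when $\rho$ lies between $d(v,x)$ and $d(v,y)$. Hence
$$\operatorname{vol}(v,\infty)\le\operatorname{len}_{G[S]}(d).\tag{3}$$

**Lemma 3.** *If $\operatorname{len}_{G[S]}(d)\le L$, then $S$ has a partition into sets $X_i$, each contained in a ball of radius $3\sqrt L$, such that $\sum_i\partial(X_i)^2\le64L$.*

*Proof.* **Step 1: choose a ball around each vertex.** Let $r_v$ be the largest $r\ge0$ with $\operatorname{vol}(v,r)\ge r^2$. By continuity and (3), it exists and is at most $\sqrt L$. We claim that some ball $A_v$ with center $v$ and radius in $[2r_v,3r_v]$ satisfies
$$\partial(A_v)\le8r_v.$$
If $r_v>0$, this follows by averaging, because the maximality of $r_v$ gives
$$\int_{2r_v}^{3r_v}\partial(B(v,\rho))\,d\rho\le\operatorname{vol}(v,3r_v)-\operatorname{vol}(v,r_v)\le9r_v^2-r_v^2.$$
If $r_v=0$, then $r\,\partial(B(v,0))=\operatorname{vol}(v,r)<r^2$ for all small $r>0$, so $\partial(B(v,0))=0$.

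**Step 2: select a cover.** Scan the vertices in nonincreasing order of $r_v$. Select $v$ unless it lies in $A_u$ for a previously selected $u$. Let $U$ be the selected set. The balls $A_v$, $v\in U$, cover $S$. If $u$ was selected before $v$, then $d(u,v)>2r_u\ge r_u+r_v$. So the functions
$$f_v(x)=\max\{0,\ r_v-d(v,x)\},\qquad v\in U,$$
have disjoint supports.

For all $x,y\in S$ we have $\sum_{v\in U}|f_v(x)-f_v(y)|\le d(x,y)$. This is the triangle inequality if at most one term is nonzero. Otherwise there are distinct $u,v\in U$ for which the sum equals
$$r_u-d(u,x)+r_v-d(v,y)\le d(u,v)-d(u,x)-d(v,y)\le d(x,y).$$
An edge $xy$ of $G[S]$ contributes exactly $c_{xy}|f_v(x)-f_v(y)|$ to $\operatorname{vol}(v,r_v)$. Therefore
$$\sum_{v\in U}\partial(A_v)^2\le64\sum_{v\in U}r_v^2\le64\sum_{v\in U}\operatorname{vol}(v,r_v)\le64L.$$

**Step 3: uncross.** Counting edges shows that, for all $X,Y\subseteq S$,
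$$\partial(X)+\partial(Y)-\partial(X\setminus Y)-\partial(Y\setminus X)=2c\bigl(X\cap Y,\ S\setminus(X\cup Y)\bigr)\ge0.$$
Thus $\partial(X\setminus Y)\le\partial(X)$ or $\partial(Y\setminus X)\le\partial(Y)$. Whenever two sets of the cover intersect, we can therefore delete the intersection from one of them without increasing its boundary. The sets still cover $S$, and their total size drops. After at most $n^2$ such steps they are disjoint. Discarding empty sets gives the partition. ∎

## 4. Splitting a set that is not good

**Lemma 4.** *If $S$ is not $46$-good, then it has a partition into sets $X_i$ with $\sum_i\delta(X_i)^2<\delta(S)^2$.*

*Proof.* Write $w=w_S$ and $z=\delta(S)=w(S)$. Note that $\delta(X)=w(X)+\partial(X)$ for every $X\subseteq S$.

Take a metric $d$ with no $46$-center. Then $\min_v\sum_u w(u)d(u,v)>46\operatorname{len}_{G[S]}(d)\ge0$, and in particular $z>0$. Put $L=(z/12)^2$ and scale $d$ so that this minimum equals $46L$. Then
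$$\operatorname{len}_{G[S]}(d)<L,\qquad\text{and}\qquad\sum_{u\in S}w(u)\,d(u,v)\ge46L\quad\text{for all }v\in S.\tag{4}$$

**Case 1: every ball of radius $z/4=3\sqrt L$ has weight less than $z/9$.** Take the partition from Lemma 3. Its parts have weights less than $z/9$ that sum to $z$, so $\sum_i w(X_i)^2<z^2/9$. By the triangle inequality in $\ell_2$,
$$\Bigl(\sum_i\delta(X_i)^2\Bigr)^{1/2}\le\Bigl(\sum_iw(X_i)^2\Bigr)^{1/2}+\Bigl(\sum_i\partial(X_i)^2\Bigr)^{1/2}<\frac z3+8\sqrt L=z.$$

**Case 2: some ball $B(v,z/4)$ has weight at least $z/9$.** By (3), (4) and $z^2/4=36L$,
$$\int_{z/4}^\infty w\bigl(S\setminus B(v,\rho)\bigr)\,d\rho\ \ge\ \sum_u w(u)\,d(u,v)-\frac{z^2}4\ \ge\ 10L\ >\ 10\int_{z/4}^\infty\partial(B(v,\rho))\,d\rho.$$
So some ball $X=B(v,\rho)$ with $\rho\ge z/4$ has $w(S\setminus X)>10\,\partial(X)$.

Put $a=w(X)$, $b=w(S\setminus X)$ and $\gamma=\partial(X)$. Since $a+b=z$,
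$$\delta(X)^2+\delta(S\setminus X)^2=(a+\gamma)^2+(b+\gamma)^2=z^2-2\bigl(ab-\gamma(z+\gamma)\bigr).\tag{5}$$
As $a\ge z/9$ and $\gamma<b/10\le z/10$, we have
$$\gamma(z+\gamma)<\frac b{10}\cdot\frac{11z}{10}<\frac{bz}9\le ab.$$
So the partition $\{X,S\setminus X\}$ works. ∎

**Proof of Theorem 1.** We may assume $V\ne T$. Start with the single part $V\setminus T$. While some part is not $46$-good, split it by Lemma 4. The inequality in that lemma is strict, so each split produces at least two nonempty parts. Hence there are fewer than $n$ splits. Throughout,
$$\sum_{\text{parts }S}\delta(S)^2\le\delta(V\setminus T)^2\le C^2.$$
Every part has $\delta(S)\ge1$, because every component contains a terminal and capacities are at least 1. So there are at most $C^2$ parts. At the end all parts are $46$-good, and Lemma 2 gives the sparsifier.

It remains to check the running time. By scaling, $S$ fails to be $46$-good exactly when some metric $d$ on $S$ satisfies
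$$\sum_u w_S(u)\,d(u,v)\ge46\operatorname{len}_{G[S]}(d)+1\qquad\text{for all }v\in S.$$
This is a linear program with $O(n^2)$ variables and $O(n^3)$ constraints. Given a rational solution, the constructions in Lemmas 3 and 4 take polynomial time, since there are at most $n^2$ distinct balls. Each function $\operatorname{vol}(v,\cdot)$ is piecewise linear with at most $n$ pieces. So $r_v$ is a root of a rational quadratic, and all comparisons can be made exactly. ∎

## 5. Two by-products

**Theorem 5.** *$G$ has a restricted cut sparsifier of quality $5/2$ with at most $C^2$ Steiner vertices. It can be computed in time $2^C$ times a polynomial in the input size.*

*Proof.* Consider a bipartition $(X,S\setminus X)$ of a part $S$, with $a,b,\gamma,z$ as in (5) and sides named so that $a\le b$. Call it *sparse* if $\gamma<2a/5$. In that case
$$\gamma(z+\gamma)<\frac{2a}5\cdot\frac{12b}5<ab,$$
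so by (5) splitting along it decreases $\sum_S\delta(S)^2$. Start from $V\setminus T$ and split until no part has a sparse bipartition. As before, there are at most $C^2$ parts. Let $H$ be the contracted graph.

Throughout, each part has $\delta(S)\le C$, and so has at most $C$ vertices of positive weight. To find a sparse bipartition if one exists, compute a minimum cut in $G[S]$ for each of the at most $2^C$ bipartitions of those vertices.

Contraction cannot decrease a minimum cut. Conversely, take any cut of $G$, and let $d$ be the metric that is 1 across the cut and 0 otherwise. In a final part $S$, each vertex $v$ on the heavier side satisfies
$$\sum_u w_S(u)\,d(u,v)=a\le\tfrac52\gamma=\tfrac52\operatorname{len}_{G[S]}(d),$$
so it is a $5/2$-center. The metric $d'$ in the proof of Lemma 2 then describes a cut of $H$ that divides $T$ in the same way. By (2), its capacity is at most $5/2$ times that of the original cut. ∎

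**Theorem 6.** *For every fixed $\varepsilon>0$, $G$ has a restricted flow sparsifier of quality $O(3^{1/\varepsilon})$ with at most $C^{1+\varepsilon}$ Steiner vertices. It can be computed in deterministic polynomial time.*

*Proof.* It suffices to treat $\varepsilon=1/(s-1)$ for an integer $s\ge2$. Put $p=1+\varepsilon$, so that $1/p+1/s=1$, and put
$$q=6\cdot3^s+8\cdot2^s/\varepsilon=O(3^s).$$
We repeat the proof of Theorem 1 with the potential $\sum_S\delta(S)^p$.

In Lemma 3, let $r_v$ be the largest $r$ with $\operatorname{vol}(v,r)\ge r^s$. Step 1 gives $r_v\le L^{1/s}$ and $\partial(A_v)\le3^sr_v^{s-1}$. Step 2 gives $\sum_{v\in U}r_v^s\le L$. Step 3 is unchanged. Since $(s-1)p=s$, we obtain a partition into subsets of balls of radius $R=3L^{1/s}$ with
$$\Bigl(\sum_i\partial(X_i)^p\Bigr)^{1/p}\le3^sL^{1/p}.$$

In Lemma 4, suppose that $S$ is not $q$-good. Define $L$ by $3^sL^{1/p}=z/2$, so that $zR=6\cdot3^sL$. Scale $d$ so that (4) holds with $q$ in place of 46.

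Suppose first that every ball of radius $R$ has weight less than $2^{-s}z$. Then
$$\sum_i w(X_i)^p<(2^{-s}z)^{p-1}z=(z/2)^p,$$
and the triangle inequality in $\ell_p$ gives $\sum_i\delta(X_i)^p<z^p$.

Otherwise, integrate from $R$ as in Case 2. Since $qL-zR=(8\cdot2^s/\varepsilon)L$, we find a ball with $a\ge2^{-s}z$ and $\gamma<\varepsilon2^{-s}b/8$. Thus $\gamma<\varepsilon m/8$, where $m=\min(a,b)$. Divide $a,b,\gamma,m$ by $z$, so that $a+b=1$ and $m\le1/2$. Both $a+\gamma$ and $b+\gamma$ lie in $[0,1]$, where $t^p$ has derivative at most 2. Hence
$$(a+\gamma)^p+(b+\gamma)^p\le a^p+b^p+4\gamma<(1-m)+2^{-\varepsilon}m+\frac{\varepsilon m}2\le1.$$
The last step uses $2^{-\varepsilon}\le1-\varepsilon/2$ for $0\le\varepsilon\le1$.

In both cases the potential decreases. The algorithm therefore ends with at most $C^p$ parts, all $q$-good, and Lemma 2 applies. For fixed $s$, the numbers to be compared are algebraic of bounded degree, so the running time remains polynomial. ∎
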